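\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\W}{\mathcal{W}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}

\title{An elementary $\frac32$-approximation algorithm for the graphic $s$-$t$ path TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the graphic $s$-$t$ path Traveling Salesman Problem (TSP) can be approximated in polynomial time within $\frac32$ times the value of its linear programming relaxation. We obtain the same bound as Gao without solving a linear program, computing a matching, or using the $T$-join polyhedron. The only theorem we take for granted is Euler's.
\end{abstract}

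\section{Introduction}

For the metric $s$-$t$ path TSP, the algorithm of Christofides \cite{Chr76} has approximation ratio $\frac53$, as shown by Hoogeveen \cite{Hoo91}. Improvements began with An, Kleinberg, and Shmoys \cite{AKS15} and Seb\H{o} \cite{Seb13}, and Zenklusen \cite{Zen19} reached $\frac32$ by combining linear and dynamic programming.

In the graphic case, after work of M\"omke and Svensson \cite{MS11} and Mucha \cite{Muc12}, Seb\H{o} and Vygen \cite{SV14} obtained the ratio $\frac32$ with respect to a linear programming (LP) relaxation. Their proof uses Frank's theorem on ear-decompositions with fewest even ears \cite{Fra93}, a case analysis that makes the short ears pendant and mutually non-adjacent, and a rerouting of these ears. Gao \cite{Gao13} found a second proof, the simplest earlier one that we know. It solves the LP by the ellipsoid method, computes the nested family of narrow cuts of \cite{AKS15}, and shows that some spanning tree crosses each of them once. It then adds a minimum $T$-join, which is found by weighted matching and bounded by the theorem of Edmonds and Johnson \cite{EJ73}. More elaborate algorithms beat $\frac32$ with respect to the integral optimum \cite{TV18,TVZ22}, but this is impossible with respect to the LP.

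We reprove the guarantee of Gao's main theorem with a different, elementary algorithm. Like Gao's, it returns at most $n-1+\frac12\LP$ edges, where $n$ is the number of vertices and $\LP$ is the value of the relaxation. None of the tools listed above is needed. We contract arbitrary cycles of length at least three until a tree remains. The edges of this tree are disjoint cuts of the input graph, and by exchanging edges we find a connected spanning subgraph of size at most $\LP$ with the right parity in each of these cuts. This subgraph is one candidate solution, and its restriction to the cuts is another. We then undo the contractions and repair both candidates. The point is that a cycle of length $\ell$ costs the two candidates \emph{together} at most $2(\ell-1)$ edges.

The closest earlier argument is that of Seb\H{o} and Vygen \cite{SV14}, and we take three ideas from it: choosing the better of two solutions, repairing parity by a two-colouring (see also \cite[Section 1.3]{TV18}), and bounding by the LP a connected subgraph with some prescribed parities. Partitions whose quotient is a tree are the tree-carvings of Khuller and Vishkin \cite{KV94}, and Khuller, Raghavachari, and Young \cite{KRY95} contracted long cycles greedily for a problem on digraphs. Our exchange argument is a special case of the augmenting path method for matroid intersection \cite{Law75}, and we give it in full. What we add is the use of the cuts of a tree-carving in place of the pendant short ears of \cite{SV14}. With the two candidates charged jointly, any choice of cycles then works, so no decomposition has to be optimized or normalized.

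\section{Preliminaries}

Let $G=(V,E)$ be a connected graph with $n$ vertices, and let $s,t\in V$. Put $T=\{s,t\}$ if $s\ne t$, and $T=\emptyset$ otherwise. The graph $2G$ has two copies of each edge of $G$, and its edge sets are always counted with multiplicity. For such a set $F$, a vertex $v$ has \emph{wrong degree} if $\deg_F(v)+|T\cap\{v\}|$ is odd. We call $F$ a \emph{tour} if $(V,F)$ is connected and no vertex has wrong degree. By Euler's theorem, a tour can be traversed as a walk from $s$ to $t$ through all vertices. Shortcutting the walk gives a Hamiltonian $s$-$t$ path of cost at most $|F|$ in the shortest-path metric of $G$. As usual, we therefore state the \emph{graphic $s$-$t$ path TSP} as the problem of finding a tour of minimum size, and we denote this size by $\OPT$.

For $S\subseteq V$, let $\delta(S)$ be the set of edges with exactly one end in $S$. For a partition $\W$ of $V$, let $\delta(\W)$ be the set of edges joining different parts. Write $x(A)=\sum_{e\in A}x_e$. The relaxation used in \cite{Gao13} is
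\[
\begin{array}{lrll}
\textbf{(L.P.)}\quad & \text{minimize} & x(E) & \\
& \text{subject to} & x(\delta(\W))\ge|\W|-1 & \text{for every partition $\W$ of $V$,}\\
& & x(\delta(S))\ge 2 & \text{for $\emptyset\ne S\subsetneq V$ with $|S\cap T|$ even,}\\
& & 0\le x_e\le 2 & \text{for $e\in E$.}
\end{array}
\]
Let $\LP$ be its optimal value. The partition into singletons gives $n-1\le\LP$. The multiplicity vector of any tour is feasible, so $\LP\le\OPT$. The relaxation appears only in the analysis.

For a partition $\W$, let $G/\W$ be the \emph{simple} graph whose vertices are the parts, two parts being adjacent when some edge of $G$ joins them. In particular, its cycles have length at least three. An edge set $F$ of $2G$ \emph{connects} $\W$ if $(V,F)/\W$ is connected. It \emph{fits} $\W$ if every part contains an even number of wrong degree vertices. Thus $F$ is a tour exactly when it connects and fits the partition into singletons.

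\section{Elementary $\frac32$-approximation algorithm}

We first build a sequence of partitions. Let $\W_0$ be the partition into singletons. As long as $G/\W_{j-1}$ has a cycle, choose any one and merge its parts into a single part, obtaining $\W_j$. Represent each edge of that cycle by one edge of $G$, and let $C_j$ be the set of these representatives. Every part induces a connected subgraph of $G$ at all times. The process stops at a partition $\W_m$ such that $G/\W_m$ is a tree, say with $k\ge0$ edges. Counting parts gives
\begin{equation}\label{eq:count}
k+\sum_{j=1}^m(|C_j|-1)=n-1.
\end{equation}

For $1\le i\le k$, let $B_i$ consist of all edges of $G$ between the two parts joined by the $i$th tree edge. Let $B_0$ consist of the edges inside parts of $\W_m$. Then $B_0,\dots,B_k$ partition $E$, and $C_1,\dots,C_m$ are disjoint subsets of $B_0$. For $i\ge1$ we have $B_i=\delta(S_i)$, where $S_i$ is the union of the parts on one side of the $i$th tree edge. Put $b_i=1$ if $|S_i\cap T|$ is odd, and $b_i=2$ otherwise. Since $|T|$ is even, the choice of side does not matter. Every feasible solution $x$ of (L.P.) satisfies
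\begin{equation}\label{eq:cuts}
x(B_i)\ge b_i\qquad(1\le i\le k).
\end{equation}

The first two lemmas provide the starting point for the two candidates.

\begin{lemma}\label{lem:fit}
An edge set $F$ of $2G$ with $|F\cap B_i|=b_i$ for $1\le i\le k$ connects and fits $\W_m$.
\end{lemma}

\begin{proof}
It connects $\W_m$ because every $b_i$ is positive. Fix a part $W$. The cuts $B_i$ incident with $W$ partition $\delta(W)$, and their sides not containing $W$ partition $V\setminus W$. Hence, modulo $2$,
\[
\sum_{v\in W}\deg_F(v)\equiv|F\cap\delta(W)|\equiv|T\setminus W|\equiv|T\cap W|.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:tree}
In polynomial time one can find a connected spanning subgraph $(V,F)$ of $2G$ such that $|F|\le\LP$, no edge of $B_0$ is used twice, and $|F\cap B_i|=b_i$ for $1\le i\le k$.
\end{lemma}

\begin{proof}
We maintain a spanning tree $J$ of $G$ with $|J\cap B_i|\le b_i$ for $1\le i\le k$. Initially, $J$ consists of a spanning tree of each part of $\W_m$ and one edge from each of $B_1,\dots,B_k$. Call an index $i\ge1$ \emph{deficient} if $|J\cap B_i|<b_i$. A spanning tree meets every cut, so this means that $|J\cap B_i|=1$ and $b_i=2$. Let $d$ be the number of deficient indices. For $e\in E$, let $J(e)$ be the path in $J$ between the ends of $e$. Form a digraph on $\{0,\dots,k\}$ with an arc $i\to i'$ whenever $J(e)$ meets $B_{i'}$ for some $e\in B_i$.

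Suppose that there is a path from a deficient index to $0$, and let $i_0\to\dots\to i_p=0$ be a shortest one among all such paths. For $1\le q\le p$, choose $e_q\in B_{i_{q-1}}$ and $f_q\in J(e_q)\cap B_{i_q}$. Replace $J$ by the spanning tree $J'=J+e_1-f_1$, which respects the bounds $b_i$. If $p=1$, then $d$ decreases. If $p>1$, then $i_1$ becomes deficient in place of $i_0$, and we claim that the path $i_1\to\dots\to i_p$ survives. Indeed, for $q\ge2$ we have $f_q\notin J(e_1)$, since otherwise $i_0\to i_q$ would be a shortcut. So the exchange takes place within one component of $J-f_q$, and the components of $J'-f_q$ have the same vertex sets as those of $J-f_q$. The edge $e_q$ still joins them, that is, $f_q\in J'(e_q)$. Thus every exchange decreases $d$, or keeps $d$ and decreases $p$. As $d,p\le k$, after at most $k^2$ exchanges no deficient index can reach $0$.

Now let $I\subseteq\{1,\dots,k\}$ consist of the deficient indices and all indices reachable from them, and put $B=\bigcup_{i\in I}B_i$. Let $\mathcal U$ be the partition of $V$ into the $n-|J\cap B|$ components of the forest $(V,J\cap B)$. No arc leaves $I$, so $J(e)\subseteq B$ for every $e\in B$. Hence $B$ is disjoint from $\delta(\mathcal U)$. By \eqref{eq:cuts}, every feasible $x$ satisfies
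\[
x(E)\ \ge\ x(\delta(\mathcal U))+x(B)\ \ge\ n-1-|J\cap B|+\sum_{i\in I}b_i\ =\ n-1+d.
\]
Obtain $F$ from $J$ by doubling the edge of $J\cap B_i$ for each deficient $i$. Then $|F|=n-1+d\le\LP$.
\end{proof}

The third lemma undoes one merge for both candidates at once.

\begin{lemma}\label{lem:cycle}
Let $1\le j\le m$. Suppose that $F$ and $H$ fit $\W_j$ and contain no edge of $C_j$, and that $H$ connects $\W_j$. Then one can add edges of $C_j$ to $F$ and $H$, at most $2(|C_j|-1)$ in total, so that both remain in $2G$, both fit $\W_{j-1}$, and $H$ connects $\W_{j-1}$.
\end{lemma}

\begin{proof}
Put $\ell=|C_j|\ge3$, and consider either of the two sets. Call a part of $\W_{j-1}$ \emph{odd} if it contains an odd number of wrong degree vertices for this set. Since the set fits $\W_j$, all odd parts lie on the cycle, and their number is even. So we can colour $C_j$ with two colours, changing colour exactly at the odd parts as we go around the cycle. Each colour class has one edge at every odd part, and zero or two edges at every other part. Adding either class therefore makes the set fit $\W_{j-1}$.

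To $F$ we add the smaller class of its colouring, which has at most $\lfloor\ell/2\rfloor$ edges.

For $H$, let $A$ be the smaller class of its own colouring. We add $C_j\setminus A$ and, if $A\ne\emptyset$, two copies of all but one of the edges of $A$. Doubled edges do not affect parity, so $H$ now fits $\W_{j-1}$. It misses at most one edge of the cycle, so it also connects $\W_{j-1}$.

If $A\neq\emptyset$, we have added at most $\lfloor\ell/2\rfloor+(\ell+|A|-2)\le2\ell-2$ edges in total. If $A=\emptyset$, we have added at most $\lfloor\ell/2\rfloor+\ell$ edges, which is at most $2\ell-2$ because $\ell\ge3$.
\end{proof}

\begin{algorithm}[ht]
\caption{Elementary approximation for the graphic $s$-$t$ path TSP}\label{alg:main}
\smallskip
Step 1. Merge along cycles to obtain $\W_0,\dots,\W_m$, $C_1,\dots,C_m$, and $B_0,\dots,B_k$.

\medskip
Step 2. Find $F$ as in Lemma \ref{lem:tree}. Let $H$ be $F$ without its edges in $B_0$.

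\medskip
Step 3. For $j=m,m-1,\dots,1$, enlarge $F$ and $H$ as in Lemma \ref{lem:cycle}.

\medskip
Step 4. Return the smaller of $F$ and $H$.
\smallskip
\end{algorithm}

Step 1 consists of at most $n$ searches for a cycle, Step 2 of at most $n^2$ exchanges, and Step 3 of two passes around each cycle. So Algorithm \ref{alg:main} takes polynomial time.

\begin{theorem}\label{thm:main}
Algorithm \ref{alg:main} returns a tour of size at most
\[
n-1+\tfrac12\LP\ \le\ \tfrac32\LP\ \le\ \tfrac32\OPT.
\]
In particular, it approximates the graphic $s$-$t$ path TSP within a factor of $\frac32$.
\end{theorem}

\begin{proof}
After Step 2 we have $|F|\le\LP$ and $|H|=\sum_{i=1}^k b_i\le2k$. By Lemma \ref{lem:fit}, both sets connect and fit $\W_m$. The set $F$ may already contain one copy of some edges of $C_j$. This does not affect the construction in Lemma \ref{lem:cycle}: it adds each edge of $C_j$ to $F$ at most once, so $F$ remains in $2G$, and the arguments for parity, connectivity, and size are unchanged. Since the $C_j$ are disjoint subsets of $B_0$, no edge is treated twice, and $H$ contains no edge of $C_j$ before its turn.

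After Step 3, therefore, both sets fit $\W_0$ and $H$ connects $\W_0$. The graph $(V,F)$ was connected from the start, so both sets are tours. By \eqref{eq:count},
\[
|F|+|H|\ \le\ \LP+2k+2\sum_{j=1}^m(|C_j|-1)\ =\ \LP+2(n-1).
\]
The smaller tour has at most half this many edges, and $n-1\le\LP\le\OPT$.
\end{proof}

\begin{remark}
The only property of $T$ that we used is that $|T|$ is even. The same proof thus gives the more general $\frac32$-approximation for minimum-size connected $T$-joins, due to Seb\H{o} and Vygen \cite{SV14}.
\end{remark}

\begin{remark}
Theorem \ref{thm:main} bounds the integrality ratio of (L.P.) by $\frac32$. As in \cite{Gao13}, the bound carries over to the path Held--Karp relaxation on graphic metrics. Routing a solution of that relaxation along shortest paths gives a vector $x\ge0$ on $E$ of the same cost, with value at least $1$ on cuts separating $s$ from $t$ and at least $2$ on all other cuts. Summing over the parts of a partition gives the partition inequalities, and our proof never uses $x_e\le2$. The factor $\frac32$ is tight by the familiar example of an even cycle with antipodal $s$ and $t$, where $\LP\le n$ and $\OPT=\frac32n-2$ (see \cite[Section 1.1]{TV18}).
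\end{remark}

\end{document}
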